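\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sca}{\mathscr{A}}
\newcommand{\scb}{\mathscr{B}}
\newcommand{\sce}{\mathscr{E}}
\newcommand{\scf}{\mathscr{F}}
\newcommand{\scg}{\mathscr{G}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\tH}{\mathrm{H}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\par\vskip2mm\noindent{\bf #1.}\quad\emph{#2}\par\vskip2mm\noindent}

\begin{document}

\title[Nef vector bundles with small $c_1$]{Nef vector bundles with small $c_1$
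on projective manifolds of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective Babylonian tower theorem for nef vector bundles under a purely
topological hypothesis on the base. If $X$ is a simply connected complex projective
$n$-fold whose integral cohomology agrees with that of projective space in degrees
$\leq 4$, then every nef bundle of rank $r$ on $X$ with $r^2c_1^2<n$ is an iterated
extension of line bundles. This applies to all smooth complete intersections of
dimension $\geq 5$ and to all smooth $n$-folds in $\p^{2n-4}$, and the exponent of $r$
is optimal. The proof rests on a sharp reverse Bogomolov inequality, valid on every
projective manifold. If the cohomology agrees in a longer range, we treat nef bundles of
rank almost up to $n$ and globally generated bundles of any rank.
\end{abstract}

\maketitle
\tableofcontents

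\section*{Introduction}

This paper shows that the splitting of nef vector bundles with small first Chern class,
on a manifold of large dimension, is forced by the topology of the manifold in low
degrees. The prototype of such results is the Babylonian tower theorem of Barth and Van
de Ven \cite{bv}, Tyurin \cite{ty} and Sato \cite{sa}: vector bundles of finite rank on
$\p^\infty$ split. Effective versions on $\p^n$ can be found in \cite{ct}, \cite{co}.
The problem of finding the varieties on which this theorem holds was taken up by Penkov
and Tikhomirov \cite{pt} and by Ermakova \cite{er}. In fixed dimension, nef bundles with
the first few values of $c_1$ on projective spaces and quadrics were classified by
Peternell, Szurek and Wi\'sniewski \cite{psw} and by Ohno \cite{oh}. For globally
generated bundles see \cite{su}, \cite{acm} (on $\p^n$) and \cite{bhm} (on complete
intersection Calabi--Yau threefolds). Those of these results that hold in arbitrarily
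large dimension concern varieties covered by lines. We make no assumption on rational
curves, on the canonical class or on the equations of the variety.

Let $X$ be a complex projective manifold of dimension $n$, with an ample line bundle
$\sco_X(1)$ of class $h$. We say that $X$ \emph{satisfies} $(L_k)$ if it is simply
connected and the ring homomorphism $\Z[t]\to \tH^\ast(X,\Z)$, $t\mapsto h$, is
bijective in cohomological degrees $\leq 2k$. We say that a vector bundle is
\emph{filtered} if it has an increasing filtration by subbundles with successive
quotients $\sco_X(a_1),\ldots,\sco_X(a_r)$, where $a_1\geq\cdots\geq a_r$. We prove:

\begin{thm}\label{T:main}
Assume that $X$ satisfies $(L_2)$, and let $c\geq 1$ be an integer. Let $E$ be a nef
vector bundle of rank $r$ on $X$, with $c_1(E)=c_1h$, $c_1\leq c$. Then $E$ is filtered
in each of the following cases:
\begin{enumerate}
\item[(i)] $n>r^2c^2$;
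\item[(ii)] $r=2$ and $n\geq\max(4,2c)$;
\item[(iii)] $c\geq 2$, $X$ satisfies $(L_{9c^2})$, $n>c^3/4$ and $r\leq n-9c^2$.
\end{enumerate}
\end{thm}

Condition $(L_k)$ holds for smooth complete intersections of dimension $n>2k$, of any
codimension and multidegree, by the Lefschetz theorem. It holds for every smooth
$X\subset\p^N$ with $2n-N\geq 2k$, by the Barth--Larsen theorem \cite{lar}. If
$\tH^1(\sco_X(l))=0$ for $0<l\leq c$, as happens on complete intersections, then the
bundle $E$ in the theorem is a direct sum of line bundles.

Item (i) contains a tower theorem. Let $X_1\subset X_2\subset\cdots$ be manifolds
satisfying $(L_2)$, of unbounded dimension and with compatible polarizations. If a
bundle of finite rank on their union has a twist which is nef on all the $X_m$, then it
is filtered on each $X_m$.

The hypotheses cannot be weakened much. The Grassmannian of 2-dimensional quotients of
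$\C^m$, $m\geq 4$, fails $(L_2)$ only because $b_4=2$, and its universal quotient has
$r=2$, $c_1=1$ and is not filtered. The spinor variety of dimension $n=r(r-1)/2$,
$r\geq 3$, satisfies $(L_2)$. The dual of its tautological bundle is globally generated
of rank $r$, with $c_1=2$ and $c_2=2$, so it is not filtered. Thus the exponent of $r$
in (i) is optimal. Finally, if $\sco_X(1)$ is globally generated then the pull-back of
$\mathrm{T}_{\p^n}(-1)$ by a finite projection $X\to\p^n$ has $c_1=c_2=1$ and is not
filtered. Hence the rank in (iii) cannot reach $n$.

\vskip2mm

Item (i) follows from an inequality which needs no topological hypothesis. Let
$\mu_1\geq\cdots\geq\mu_r$ be the Harder--Narasimhan slopes of a torsion free sheaf
$\sce$ of rank $r$, repeated according to the ranks and normalized so that $\sco_X(1)$
has slope $1$. Put
\[
\delta(\sce):=\sum_{i=1}^r\mu_i^2-\frac{2\ch_2(\sce)\,h^{n-2}}{h^n}\,.
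\]
Bogomolov's inequality and the Hodge index theorem give $\delta(\sce)\geq 0$. For nef
bundles there is a bound in the other direction, which tends to $0$ as the dimension
grows.

\begin{thm}\label{T:ineq}
Let $X$ be any polarized manifold of dimension $n\geq 2$, and let $E$ be a nef vector
bundle of rank $r$ on $X$ with $c_1(E)$ numerically equivalent to $c_1h$. Then
\[
(n-1)\,\delta(E)\leq rc_1^2-\sum_{i=1}^r\mu_i^2\,.
\]
Equality holds for the universal quotient bundle on a Grassmannian.
\end{thm}

For globally generated bundles the restriction on the rank can be removed. Applied to an
arbitrary smooth subvariety of small codimension in $\p^N$, the next result extends the
Barth--Larsen description of the Picard group to bundles of any rank.

\begin{thm}\label{T:gg}
Let $c\geq 2$ be an integer. Assume that $X$ satisfies $(L_{9c^2})$ and that
$n\geq 27c^2+c^3/4$. Then every globally generated vector bundle $E$ on $X$ with
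$c_1\leq c$ fits into an exact sequence
\[
0\longrightarrow \scb^\vee\longrightarrow \sca\oplus m\sco_X\longrightarrow E
\longrightarrow 0\,,
\]
where $\sca$ and $\scb$ are filtered bundles, possibly zero, with all $a_i\geq 1$.
\end{thm}

This is the shape of the bundles occurring in item (i) of the conjecture of Anghel,
Coand\u{a} and Manolache \cite[Conjecture~0.3]{acm}, which concerns $X=\p^n$.

\vskip2mm

In Section~\ref{S:prelim} we show that a reflexive sheaf with small $\delta$ is
filtered, and we bound the degrees of the subsheaves of a nef bundle in terms of its
Schur classes. Splitting criteria based on $c_2$ go back to Elencwajg and Forster
\cite{ef}. Yu \cite{yu} obtains one on toric varieties by combining, as we do, a
majorization of the Harder--Narasimhan slopes with the equality case of Bogomolov's
inequality. Fedorov \cite{fe} bounds the degrees of the quotients of a normal bundle by
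its Chern roots, using rational curves on a flag bundle which is Fano.

\vskip2mm

Section~\ref{S:small} contains the proofs of Theorem~\ref{T:ineq} and of items (i) and
(ii) of Theorem~\ref{T:main}. The Schur numbers of $E$ define a probability measure on
partitions, and we estimate its second moment in two ways. For a sum of line bundles,
this is the computation made by O'Donnell and Wright \cite{ow} in their work on spectrum
estimation. The use of Segre classes in rank $2$ is in the spirit of Ran \cite{ran} and
of Holme and Schneider \cite{hs}.

\vskip2mm

In Section~\ref{S:large} we prove item (iii) and Theorem~\ref{T:gg}, starting from the
vanishing of a rectangular Schur class. Globally generated bundles with a vanishing
Schur class of low degree were studied by Bryant \cite{br}. Two numerical lemmas are
deferred to Appendix~\ref{A:num}.

\vskip2mm

The method has limits. It does not describe nef bundles of rank $>n-9c^2$ which are not
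globally generated, and we do not expect the bounds in item (iii) and in
Theorem~\ref{T:gg} to be optimal. It also needs a bound on $c_1$, so it does not prove
Hartshorne's splitting conjecture.

\vskip4mm

\noindent{\bf Notation.}\quad (i) We work over $\C$. Manifolds are connected, and
subvarieties are closed and integral. The direct sum of $m$ copies of $\scf$ is denoted
by $m\scf$, and the restriction of $\scf$ to $Y$ by $\scf_Y$.

(ii) For a cycle class $\gamma$ of codimension $i\leq n$ we put
$\deg\gamma:=\gamma h^{n-i}/h^n$, and $\deg\scf:=\deg c_1(\scf)$.

(iii) For a partition $\lambda$, $s_\lambda(E)$ is the Schur polynomial $s_\lambda$ in
the Chern roots of $E$. Thus $s_{(1^i)}(E)=c_i(E)$, and $s_\lambda(E)=0$ if $\lambda$
has more than $\rk E$ rows. For $|\lambda|\leq n$ we put
$\sigma_\lambda:=\deg s_\lambda(E)$. The number of standard tableaux of shape $\lambda$
is $f^\lambda$. Our reference for symmetric functions is \cite[Chap.~I]{mac}.

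\section{Preliminaries}\label{S:prelim}

This section provides the two tools of the paper, Lemma~\ref{L:bog} and
Prop.~\ref{P:sub}. We first record some elementary facts.

\begin{remark}\label{R:basic}
(a) Assume that $X$ satisfies $(L_k)$, $k\geq 2$. Then $\tH^1(\sco_X)=0$ and
$\sco_X(1)$ generates $\operatorname{Pic}X$. The class of a subvariety of codimension
$i\leq k$ is a positive multiple of $h^i$. Such a subvariety therefore meets every
subvariety of dimension $\geq i$.

(b) Let $\sce$ be torsion free of rank $r$, and let $y_1\geq\cdots\geq y_r$ be real
numbers with sum $\deg\sce$. Assume that $\deg\scf\leq y_1+\cdots+y_{\rk\scf}$ for each
term $\scf$ of the Harder--Narasimhan filtration of $\sce$. Then
$\sum\mu_i^2\leq\sum y_i^2$. \emph{Indeed}, $j\mapsto y_1+\cdots+y_j$ is concave, while
$j\mapsto\mu_1+\cdots+\mu_j$ is linear between the ranks of consecutive terms. Hence all
the partial sums of $(y_i-\mu_i)$ are $\geq 0$, and the last one is $0$. Summation by
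parts gives $\sum(y_i-\mu_i)(y_i+\mu_i)\geq 0$.
\end{remark}

\begin{lemma}\label{L:bog}
Assume that $X$ satisfies $(L_2)$. A reflexive sheaf $\sce$ of rank $r$ on $X$ with
$\delta(\sce)<1/r$ is a filtered vector bundle.
\end{lemma}

\begin{proof}
One has $\delta(\sce)=\sum\delta(\scg)$, where $\scg$ runs through the
Harder--Narasimhan quotients of $\sce$. Let $\rho$ be the rank of $\scg$, put
$\scg':=\scg^{\vee\vee}$, and let $Z$ be the effective cycle of codimension $2$ defined
by $\scg'/\scg$. Then
\[
\delta(\scg)=\frac{1}{\rho}\deg\Delta+2\deg Z\,,\qquad
\Delta:=2\rho\,c_2(\scg')-(\rho-1)c_1(\scg')^2\,.
\]
Both degrees are integers by $(L_2)$, and $\deg\Delta\geq 0$ by Bogomolov's inequality
\cite[Thm.~7.3.1]{hl}. The hypothesis implies that $\deg\Delta=0$ and $Z=0$.

The sheaf $\mathscr{R}:=\mathscr{E}nd(\scg')$ is reflexive and slope semistable
\cite[Thm.~3.1.4]{hl}, with $c_1(\mathscr{R})=0$ and $\deg\ch_2(\mathscr{R})=0$. By
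Simpson \cite[Thm.~2]{si}, a sheaf with these properties is locally free and is an
iterated extension of stable bundles with vanishing Chern classes. Such bundles come
from unitary representations of $\pi_1(X)$ \cite{uy}, so they are trivial. Since
$\tH^1(\sco_X)=0$, the bundle $\mathscr{R}$ is trivial. Evaluation at a general point
then identifies the algebra $\operatorname{End}(\scg')$ with the algebra of
$\rho\times\rho$ matrices. Consequently $\scg'$ is the sum of $\rho$ isomorphic
reflexive sheaves of rank $1$, that is, $\scg'\simeq\rho\,\sco_X(a)$ with $a\in\Z$.

It follows that $\sce$ has a filtration of the required kind on an open set $U$ whose
complement has codimension $\geq 3$. For every vector bundle $M$ on $X$ the map
$\tH^1(X,M)\to\tH^1(U,M)$ is bijective. The successive extensions defining $\sce_U$
therefore extend to $X$. The resulting filtered bundle is isomorphic to $\sce$, because
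$\sce$ is reflexive.
\end{proof}

\begin{prop}\label{P:sub}
Let $E$ be a nef vector bundle of rank $r$ on a polarized manifold $X$, and let $\nu$ be
a partition with at most $r$ rows.

\emph{(a)} If $|\nu|\leq n$ then $\sigma_\nu\geq 0$.

\emph{(b)} If $|\nu|<n$ and $\scf\subset E$ is a subsheaf of rank $j\geq 1$ then
\[
\deg\big(c_1(\scf)\,s_\nu(E)\big)\leq\sum_\lambda\sigma_\lambda\,,
\]
where $\lambda$ runs through the partitions obtained by adding a box to one of the first
$j$ rows of $\nu$.
\end{prop}

Part (a) is the Fulton--Lazarsfeld inequality; it comes out of the same argument as (b).

\begin{proof}
Let $\pi\colon F\to X$ be the bundle of complete flags of quotients
$\pi^\ast E=Q_r\to Q_{r-1}\to\cdots\to Q_0=0$, with $\rk Q_i=i$. Let $x_i$ be the first
Chern class of the kernel of $Q_i\to Q_{i-1}$, so that $c_i(Q_i)=x_1\cdots x_i$. The
push-forward formula \cite[\S4.1]{fp} reads
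\begin{equation}\label{E:push}
\pi_\ast(x_1^{m_1}\cdots x_r^{m_r})=\det(x_i^{m_l})/\det(x_i^{r-l})\,,
\end{equation}
the right hand side being viewed as a symmetric polynomial in the Chern roots of $E$.

Take $m_i:=\nu_i+r-i$ and $m_{r+1}:=0$. Then $\xi:=x_1^{m_1}\cdots x_r^{m_r}$ is the top
Chern class of the nef bundle $\bigoplus_i(m_i-m_{i+1})Q_i$. Adding copies of
$\pi^\ast\sco_X(1)$, one sees that each $\xi\,\pi^\ast h^l$ is also the top Chern class
of a nef bundle. By the theorem of Bloch and Gieseker \cite[\S8.2]{laz}, it has
non-negative degree on every effective cycle of the appropriate dimension. Since
$\pi_\ast\xi=s_\nu(E)$, the cycle $F$ gives (a).

The inclusion $\scf\subset E$ induces a non-zero morphism $\det\scf\to\bigwedge^jE$. As
$\pi_\ast\det Q_j=\bigwedge^jE$, it corresponds to a non-zero morphism
$\pi^\ast\det\scf\to\det Q_j$. Hence $x_1+\cdots+x_j-\pi^\ast c_1(\scf)$ is the class of
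an effective divisor, possibly zero, and
\[
\xi\cdot\big(x_1+\cdots+x_j-\pi^\ast c_1(\scf)\big)\cdot\pi^\ast h^{n-|\nu|-1}\geq 0\,.
\]
If adding a box to the $i$th row of $\nu$ gives a partition $\lambda$, then
$\pi_\ast(\xi x_i)=s_\lambda(E)$ by \eqref{E:push}. Otherwise two exponents of $\xi x_i$
coincide and $\pi_\ast(\xi x_i)=0$. This proves (b).
\end{proof}

\begin{remark}\label{R:pieri}
Let $E$ be nef, with $c_1(E)$ numerically equivalent to $c_1h$. Pieri's formula gives,
for $|\nu|<n$ and $m\leq n$,
\begin{equation}\label{E:pieri}
c_1\sigma_\nu=\sum_{\lambda=\nu+\square}\sigma_\lambda\,,\qquad
c_1^m=\sum_{|\lambda|=m}f^\lambda\sigma_\lambda\,.
\end{equation}
All the terms are $\geq 0$. In particular, if $\sigma_\nu=0$ then $\sigma_\lambda=0$ for
every $\lambda\supset\nu$ with $|\lambda|\leq n$. Prop.~\ref{P:sub}(b) with
$\nu=\emptyset$ shows that every subsheaf of $E$ has degree $\leq c_1$. If $c_1=0$, it
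follows that all the $\mu_i$ and $\deg\ch_2(E)$ vanish, so that $\delta(E)=0$.
\end{remark}

\section{The case of small rank}\label{S:small}

In this section we use no information on the cohomology of $X$ in degrees $>4$. The
reverse Bogomolov inequality is obtained by averaging Prop.~\ref{P:sub} over all
partitions.

\begin{proof}[Proof of Theorem~\ref{T:ineq}]
By Remark~\ref{R:pieri} we may assume that $c_1>0$. For $0\leq m\leq n$, the numbers
$f^\lambda\sigma_\lambda/c_1^m$ define a probability measure on the partitions of $m$
with at most $r$ rows. Denote the corresponding mean value by $\langle\,\cdot\,\rangle_m$.

\step{Claim 1}{If $\scf\subset E$ has rank $j$ then
$\langle\lambda_1+\cdots+\lambda_j\rangle_n\geq n\deg\scf/c_1$.}
\emph{Indeed}, put $T(m):=\langle\lambda_1+\cdots+\lambda_j\rangle_m$. The number
$f^\lambda$ is the sum of the $f^\nu$ with $\lambda=\nu+\square$. Together with the
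first formula in \eqref{E:pieri}, this gives, for $m<n$,
\[
T(m+1)-T(m)=c_1^{-m-1}\sum_{|\nu|=m}f^\nu\,{\sum_\lambda}'\sigma_\lambda\,,
\]
where the inner sum is the one in Prop.~\ref{P:sub}(b). Since
$\sum f^\nu s_\nu(E)=c_1(E)^m$, that proposition shows that the right hand side is at
least
\[
c_1^{-m-1}\deg\big(c_1(\scf)\,c_1(E)^m\big)=\deg\scf/c_1\,.
\]
Summing over $m$ proves the claim.

The numbers $y_i:=c_1\langle\lambda_i\rangle_n/n$ are non-increasing and have sum $c_1$.
By Claim~1 they satisfy the hypothesis of Remark~\ref{R:basic}(b). Hence
\begin{equation}\label{E:moment}
\Big\langle\sum_i\lambda_i^2\Big\rangle_n\geq\sum_i\langle\lambda_i\rangle_n^2
\geq\frac{n^2}{c_1^2}\sum_i\mu_i^2\,.
\end{equation}

\step{Claim 2}{Put $P:=2\deg\ch_2(E)$. Then
$\big\langle\sum_i\lambda_i^2\big\rangle_n\leq n(n-1)P/c_1^2+rn$.}
\emph{Indeed}, $2\ch_2(E)$ is the second power sum of the Chern roots. Frobenius'
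formula gives $2\ch_2(E)\,c_1(E)^{n-2}=\sum_{|\lambda|=n}\chi^\lambda(\tau)s_\lambda(E)$,
where $\chi^\lambda(\tau)$ is the value of the irreducible character $\chi^\lambda$ of
the symmetric group at a transposition $\tau$. This value is
\cite[I.7, Example~7]{mac}
\[
\chi^\lambda(\tau)=\frac{f^\lambda}{n(n-1)}\sum_i\lambda_i(\lambda_i-2i+1)\,.
\]
Taking degrees, one gets
\[
\frac{n(n-1)P}{c_1^2}=\Big\langle\sum_i\lambda_i^2-\sum_i(2i-1)\lambda_i\Big\rangle_n\,.
\]
The sequence $(2i-1)_{1\leq i\leq r}$ increases and has mean $r$, while
$\lambda_1\geq\cdots\geq\lambda_r$. Chebyshev's sum inequality gives
$\sum(2i-1)\lambda_i\leq rn$, which proves the claim.

Comparing Claim~2 with \eqref{E:moment}, one obtains
$n\sum\mu_i^2\leq(n-1)P+rc_1^2$. This is the asserted inequality. For the universal
quotient on a Grassmannian, the measure for $m=n$ is concentrated on a rectangle with
$r$ rows, and $y_i=1/r=\mu_i$ for all $i$. Each inequality above is then an equality.
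\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(i) and (ii)]
By Lemma~\ref{L:bog}, it suffices to show that $\delta(E)<1/r$. We may assume that
$c_1\geq 1$. In case (i) one has $\sum\mu_i^2>0$ and $n-1\geq r^2c_1^2$, so
Theorem~\ref{T:ineq} gives $\delta(E)<rc_1^2/(n-1)\leq 1/r$.

In case (ii), write $c_2(E)=c_2h^2$ with $c_2\in\Z$, $c_2\geq 0$, and let $\alpha,\beta$
be the roots of $x^2-c_1x+c_2$. Then
$\sigma_{(m)}=\sum_{i=0}^m\alpha^i\beta^{m-i}$ for $m\leq n$.

\step{Case 1}{$\alpha$ and $\beta$ are not real.}
We show that this case cannot occur. The roots have arguments $\pm\theta$ with
$0<\theta<\pi/2$, and $\sigma_{(m)}$ has the sign of $\sin(m+1)\theta$. By
Prop.~\ref{P:sub}(a), $\theta\leq x:=\pi/(n+1)$. Since $n\geq 4$ one has
$\cos x\geq 1-x^2/2\geq n/(n+1)$, hence $\tan\theta\leq\pi/n$. On the other hand, the
positive integer $4c_2-c_1^2$ is congruent to $0$ or $3$ modulo $4$. Therefore
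$\tan\theta\geq\sqrt3/c_1\geq 2\sqrt3/n>\pi/n$, a \emph{contradiction}.

\step{Case 2}{$\alpha\geq\beta\geq 0$ are real.}
One has $\delta(E)=2(\mu_1-\alpha)(\mu_1-\beta)$ and $\mu_1\geq c_1/2\geq\beta$. Assume
that $\delta(E)>0$. Then $\mu_1>\alpha$, so $E$ is unstable and $\mu_1$ is the degree of
a subsheaf of rank $1$. Thus $(\mu_1-\alpha)(\mu_1-\beta)$ is a positive integer.
Prop.~\ref{P:sub}(b) gives $\mu_1\leq\sigma_{(n)}/\sigma_{(n-1)}$. Now
\[
\sigma_{(n)}-\alpha\sigma_{(n-1)}=\beta^n,\qquad
\sigma_{(n)}-\beta\sigma_{(n-1)}=\alpha^n,\qquad
\sigma_{(n-1)}\geq n(\alpha\beta)^{(n-1)/2}.
\]
It follows that
\[
1\leq(\mu_1-\alpha)(\mu_1-\beta)\leq\frac{(\alpha\beta)^n}{\sigma_{(n-1)}^2}
\leq\frac{\alpha\beta}{n^2}\leq\frac{c_1^2}{4n^2}<1\,,
\]
a \emph{contradiction}. Hence $\delta(E)=0$.
\end{proof}

\section{The case of large rank}\label{S:large}

Throughout this section $c\geq 2$ is an integer, $\kappa:=9c^2$, and $X$ satisfies
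$(L_\kappa)$. In particular $\kappa\leq n$. For a bundle $E$ on $X$ and
$|\lambda|\leq\kappa$ one has $s_\lambda(E)=\sigma_\lambda h^{|\lambda|}$, with
$\sigma_\lambda\in\Z$. We write $\sigma(p,q)$ for $\sigma_\lambda$ when $\lambda$ is the
rectangle with $p$ rows and $q$ columns. Thus $\sigma(p,q)=1$ if $pq=0$.

We show that some $\sigma(p,q)$ vanishes, and we use this to reduce both remaining
statements to bundles with few non-zero Chern classes.

\begin{lemma}\label{L:rect}
Let $E$ be nef, with $c_1\leq c$. There are integers $0\leq p,q<3c$ such that
$\sigma(p+1,q+1)=0$, while $\sigma(p,q)$, $\sigma(p+1,q)$ and $\sigma(p,q+1)$ are
positive.
\end{lemma}

\begin{proof}
Let $\lambda$ be the square of side $l:=3c$. Its hook lengths have arithmetic mean $l$,
so the hook formula gives $f^\lambda\geq\kappa!/l^\kappa>(l/e)^\kappa>c^\kappa$. By
\eqref{E:pieri}, $0\leq\sigma_\lambda<1$, hence $\sigma(l,l)=0$. Choose a rectangle
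contained in $\lambda$ which is minimal among those with $\sigma=0$, and let $p+1$ and
$q+1$ be its numbers of rows and columns.
\end{proof}

\begin{prop}\label{P:few}
Assume that $n>c^3/4$. Let $E$ be nef, with $c_1\leq c$, and assume that $c_i(E)=0$ for
$p<i\leq\kappa$, where $p<3c$. Then $\delta(E)=0$.
\end{prop}

\begin{proof}
Let $r$ be the rank of $E$. Put $\gamma_i:=\deg c_i(E)$ and write
$\sum_{i=0}^p\gamma_it^i=\prod_{i=1}^p(1+\alpha_it)$ with $\alpha_i\in\C$. By
\eqref{E:pieri}, $0\leq\gamma_i\leq c^i$. It follows that $|\alpha_i|\leq 2c$ and that no
$\alpha_i$ is a negative real number.

\step{Claim 1}{The $\alpha_i$ are integers.}
\emph{Indeed}, consider the map $X\to\C\p^\infty$ classifying $h$. By $(L_\kappa)$, its
relative integral cohomology vanishes in degrees $\leq 2\kappa+1$, so its relative
homology vanishes in degrees $\leq 2\kappa$. Both spaces are simply connected, hence the
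map is $2\kappa$-connected. There is therefore a continuous map $g\colon\p^\kappa\to X$
such that $g^\ast h$ is the hyperplane class $\eta$.

For $M\in\Z$, the topological bundle $g^\ast(E(M))$ has Chern character
$(r-p)e^{M\eta}+\sum_ie^{(\alpha_i+M)\eta}$. The Chern character of a topological bundle
on $\p^\kappa$ is an integral linear combination of the classes $(e^\eta-1)^m$,
$0\leq m\leq\kappa$. Since $e^{x\eta}=\sum_m\binom{x}{m}(e^\eta-1)^m$, one gets the
Schwarzenberger conditions
\[
\sum_{i=1}^p\binom{\alpha_i+M}{m}\in\Z\,,\qquad 0\leq m\leq\kappa\,.
\]
As $\kappa\geq 13c$, the claim follows from Lemma~\ref{L:int}.

Let $a_1\geq\cdots\geq a_u\geq 1$ be the non-zero $\alpha_i$. One has
$u\leq\min(c,r)$. Put $a_i:=0$ for $u<i\leq r$.

\step{Claim 2}{If $\scf\subset E$ has rank $j$ then $\deg\scf\leq a_1+\cdots+a_j$.}
\emph{Indeed}, for $j\geq u$ this is the bound $\deg\scf\leq c_1$ of
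Remark~\ref{R:pieri}. For $1\leq j<u$, put $L:=c(u-j)$, $\nu:=(L^j)$ and
$\nu^+:=(L+1,L^{j-1})$. Then $|\nu|\leq cu^2/4<n$, and $\nu^+$ is the only partition
obtained by adding a box to one of the first $j$ rows of $\nu$. Hence
$\sigma_\nu\deg\scf\leq\sigma_{\nu^+}$, by Prop.~\ref{P:sub}(b).

The Jacobi--Trudi determinants expressing $s_\nu(E)$ and $s_{\nu^+}(E)$ involve only the
$c_i(E)$ with $i\leq L+j\leq c^2$. Therefore $\sigma_\nu=s_\nu(a_1,\ldots,a_u)>0$ and
$\sigma_{\nu^+}=s_{\nu^+}(a_1,\ldots,a_u)$. Lemma~\ref{L:ratio} gives
\[
\deg\scf\leq\frac{L+u}{L+j}\,(a_1+\cdots+a_j)\leq a_1+\cdots+a_j+\frac{c(u-j)}{L+j}\,.
\]
The last fraction is $<1$ and $\deg\scf$ is an integer, so the claim follows.

By Remark~\ref{R:basic}(b), $\sum\mu_i^2\leq\sum a_i^2=2\deg\ch_2(E)$. Hence
$\delta(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(iii)]
Let $p,q$ be as in Lemma~\ref{L:rect}, and put $\gamma_m:=\deg c_m(E)$ for $m\leq n$. We
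assert that $q=0$. Assume that $q\geq 1$.

For $p+1\leq m\leq r$, let $\lambda$ be the partition with $q+1$ columns, of lengths
$m,p+1,\ldots,p+1$. Then $|\lambda|\leq r+\kappa\leq n$, and $\lambda$ contains the
rectangle with $p+1$ rows and $q+1$ columns. Hence $\sigma_\lambda=0$, by
Remark~\ref{R:pieri}. Expand the Jacobi--Trudi determinant of $s_\lambda(E)$ along its
first row, which is $(c_m(E),\ldots,c_{m+q}(E))$. The cofactors have codimension
$\leq\kappa$, so they are multiples of powers of $h$, and the cofactor of $c_m(E)$ has
degree $\sigma(p+1,q)>0$. Thus $\gamma_m$ is a linear combination of
$\gamma_{m+1},\ldots,\gamma_{m+q}$.

Since $\gamma_m=0$ for $m>r$, decreasing induction gives $\gamma_{p+1}=0$. By
Remark~\ref{R:pieri} this implies that $\sigma(p+1,q)=0$, a \emph{contradiction}.

Consequently $q=0$, that is, $\gamma_{p+1}=0$. Then $c_i(E)=0$ for $p<i\leq\kappa$, and
one applies Prop.~\ref{P:few} and Lemma~\ref{L:bog}.
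\end{proof}

\begin{remark}\label{R:deg}
We recall what we need about degeneracy loci; see \cite[Chap.~14]{fu}. Let $E$ be a
globally generated bundle of rank $r$. Let $a,b\geq 0$ be integers with $ab\leq\kappa$,
let $W$ be a vector space of dimension $r-a+b$, and let
$\phi\colon W\otimes\sco_X\to E$ be a morphism. Denote by $D_a(\phi)$ the locus where
the cokernel of $\phi$ has rank $\geq a$.

(a) Each component of $D_a(\phi)$ has codimension $\leq ab$. By Porteous' formula,
$D_a(\phi)\neq\emptyset$ if $\sigma(a,b)\neq 0$.

(b) If $\phi$ is general then $D_a(\phi)$ is empty or of pure codimension $ab$, and it
has degree $\sigma(a,b)$. It is smooth outside $D_{a+1}(\phi)$, with normal bundle
$(\operatorname{Ker}\phi)^\vee\otimes\operatorname{Coker}\phi$, the kernel and cokernel
being those of the restriction of $\phi$ to this locus.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:gg}]
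Let $r$ be the rank of $E$, put $V:=\tH^0(E)$, and let $p,q$ be as in
Lemma~\ref{L:rect}. One has $p\leq r$, because $\sigma(p,q+1)\neq 0$. Moreover
$pq+p+q<\kappa$ and $n\geq 3\kappa+c^3/4$.

Choose a general morphism $\phi\colon W\otimes\sco_X\to E$ with $\dim W=r-p+q$, and put
$Y:=D_p(\phi)$. By Remark~\ref{R:deg}, $D_{p+1}(\phi)$ is empty and $Y$ is non-empty and
smooth, of pure codimension $pq$. It is connected by Remark~\ref{R:basic}(a). (If $pq=0$
then $Y=X$.) On $Y$ there are exact sequences of vector bundles
\[
0\to B^\vee\to W\otimes\sco_Y\to I\to 0\,,\qquad 0\to I\to E_Y\to A\to 0\,,
\]
where $I$ is the image of $\phi_Y$. The bundles $A$ and $B$ are globally generated, of
ranks $p$ and $q$. The normal bundle of $Y$ in $X$ is $N=A\otimes B$. We shall extend
$A$ and $B$ to $X$.

\step{Claim 1}{If $T\subset Y$ is a subvariety of dimension $\geq\kappa$ then
$\Hom(A_T,\sco_T)=0$ and $\Hom(B_T,\sco_T)=0$.}
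\emph{Indeed}, a non-zero morphism $A_T\to\sco_T$ sends some $v\in V$ to a non-zero
constant. The locus $D_p(\phi\oplus v)$ is the zero locus of the section of $A$ induced
by $v$, so it is disjoint from $T$. But it is non-empty, of codimension
$\leq p(q+1)\leq\kappa$ in $X$, because $\sigma(p,q+1)\neq 0$. This \emph{contradicts}
Remark~\ref{R:basic}(a).

A non-zero section of $B_T^\vee\subset W\otimes\sco_T$ is a constant vector $w\in W$.
Let $\phi'$ be the restriction of $\phi$ to a complement of $\C w$. Along $T$ the
morphisms $\phi'$ and $\phi$ have the same image, so $D_{p+1}(\phi')$ is disjoint from
$T$. Since $\sigma(p+1,q)\neq 0$, one gets the same contradiction.

\step{Claim 2}{The sequence $0\to I\to E_Y\to A\to 0$ splits, and $W\to\tH^0(I)$ is
surjective.}
\emph{Indeed}, let $M$ be a globally generated bundle on $Y$ such that the fibres of the
morphism defined by $\sco_{\p(M)}(1)$ have dimension $\leq k$. Sommese's vanishing
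theorem for $k$-ample bundles \cite[\S1]{so} asserts that $\tH^i(M^\vee)=0$ for
$i\leq\dim Y-\rk M-k$. Each fibre maps isomorphically onto a subscheme of $Y$ on which
$M$ has a trivial quotient of rank $1$. By Claim~1 one can take $k=\kappa-1$ for $M=A$
and for $M=B$. The same holds for $M=A\otimes B$, which is a quotient of a sum of copies
of $A$. In all three cases $\dim Y-\rk M-k\geq n-3(\kappa-1)\geq 3$. Thus
\[
\tH^1(A^\vee)=0\,,\qquad\tH^1(B^\vee)=0\,,\qquad\tH^2(A^\vee\otimes B^\vee)=0\,.
\]
The first and third vanishings give $\tH^1(A^\vee\otimes I)=0$, and the second gives the
surjectivity.

Fix a decomposition $E_Y=A\oplus I$. Let $V'\subset V$ consist of the sections whose
restriction to $Y$ lies in $A$. By Claim~2, $V$ is the sum of $V'$ and of the image of
$W$. Hence the restriction to $Y$ of the evaluation morphism
$\psi\colon V'\otimes\sco_X\to E$ has image $A$ and cokernel $I$. Let $K$ be the kernel
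of $\psi_Y$.

\step{Claim 3}{$\psi$ has rank $\leq p$ at every point of $X$.}
\emph{Indeed}, assume that $\bigwedge^{p+1}\psi\neq 0$. Then $Y\neq X$, and
$\bigwedge^{p+1}\psi$ vanishes along $Y$ to some finite order $d\geq 1$. Near a point of
$Y$, choose frames in which $\psi$ is the direct sum of the identity matrix of size $p$
and of a matrix $\psi'$. The entries of $\psi'$ are $(p+1)$-minors of $\psi$, so they
belong to $\sci_Y^d$. All the other $(p+1)$-minors belong to
$\sci_Y^{2d}\subset\sci_Y^{d+1}$. Consequently, the leading term of
$\bigwedge^{p+1}\psi$ factors through the quotient $\det A\otimes K$ of
$\bigwedge^{p+1}V'\otimes\sco_Y$ and through the subbundle $\det A\otimes I$ of
$\bigwedge^{p+1}E_Y$. It thus defines a non-zero morphism
\[
\theta\colon K\longrightarrow I\otimes S^dN^\vee\,.
\]

Choose $y\in Y$, a vector $v\in V'$ in the fibre of $K$ at $y$, and a vector
$\ell\in W^\vee$ in the fibre of $I^\vee$ at $y$, such that $\ell(\theta(v))\neq 0$ at
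$y$. The vectors $v$ and $\ell$ define global sections of $A$ and of $B$ vanishing at
$y$. Let $T$ be a component through $y$ of their common zero locus. Then
$\dim T\geq n-pq-p-q\geq\kappa$. Along $T$, $v$ is a section of $K$ and $\ell$ is a
section of $I^\vee$, so $\ell(\theta(v))$ is a non-zero morphism $S^dN_T\to\sco_T$. But
$S^dN$ is a quotient of a sum of copies of $A$. This \emph{contradicts} Claim~1.

Let $U\supset Y$ be the open set where $\psi$ has rank $p$. Its complement is disjoint
from $Y$, hence it has dimension $<pq$ by Remark~\ref{R:basic}(a). The image of $\psi_U$
is a subbundle $\sca_U\subset E_U$. The morphism $W\otimes\sco_U\to E_U/\sca_U$ is
surjective; let $\scb_U$ be the dual of its kernel. One gets an exact sequence
\begin{equation}\label{E:onU}
0\longrightarrow\scb_U^\vee\longrightarrow\sca_U\oplus(W\otimes\sco_U)\longrightarrow
E_U\longrightarrow 0\,.
\end{equation}
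The bundles $\sca_U$ and $\scb_U$ are globally generated and restrict to $A$ and $B$ on
$Y$. Let $\sca$ and $\scb$ be their reflexive extensions to $X$. Their degrees are
$\geq 0$ and have sum $c_1$.

\step{Claim 4}{$\sca$ and $\scb$ are filtered bundles, with all $a_i\geq 1$.}
\emph{Indeed}, let $X'$ be the intersection of $pq$ general divisors in a very ample
multiple of $h$. It is contained in $U$ and has dimension $>2\kappa+c^3/4$. By the
Lefschetz theorem, it satisfies $(L_\kappa)$ with respect to the restriction of
$\sco_X(1)$. We may assume that $\sca\neq 0$. Since $\sca_{X'}$ is globally generated of
rank $p<3c$, Prop.~\ref{P:few} gives $\delta(\sca_{X'})=0$.

The Harder--Narasimhan filtration of $\sca$ restricts to a filtration of $\sca_{X'}$
with the same ranks and degrees. Apply Remark~\ref{R:basic}(b), taking for the $y_i$ the
Harder--Narasimhan slopes of $\sca_{X'}$. It gives
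$\delta(\sca)\leq\delta(\sca_{X'})=0$, so $\sca$ is a filtered bundle by
Lemma~\ref{L:bog}. Its last quotient $\sco_X(a_p)$ restricts to a quotient of $A$. Hence
$a_p\geq 0$, and $a_p\neq 0$ by Claim~1. The proof for $\scb$ is the same.

The complement of $U$ has codimension $\geq 2$, so the morphisms
$V'\otimes\sco_U\to\sca_U\to E_U$ extend to $X$. The resulting morphism
$\sca\oplus(W\otimes\sco_X)\to E$ is surjective on global sections, hence it is an
epimorphism. Its kernel is locally free and agrees with $\scb^\vee$ on $U$, by
\eqref{E:onU}. It is therefore isomorphic to $\scb^\vee$.
\end{proof}

\appendix
\section{Two numerical lemmas}\label{A:num}

We prove here the two statements used in the proof of Prop.~\ref{P:few}. The first one
is an effective form of the classical fact that the Schwarzenberger conditions of all
orders force the Chern roots to be integers.

\begin{lemma}\label{L:int}
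Let $c\geq 1$ be an integer, $M:=5c$, and let $\alpha_1,\ldots,\alpha_p$, $p<3c$, be
complex numbers with $|\alpha_i|\leq 2c$. If $\sum_i\binom{\alpha_i+M}{m}\in\Z$ for
$0\leq m\leq 13c$ then all the $\alpha_i$ are integers.
\end{lemma}

\begin{proof}
For $0\leq s<p$ put $F_s(x):=\binom{x+M}{2M+1+s}$, and note that $2M+1+s\leq 13c$. One
has
\[
F_0(x)=\frac{x\prod_{i=1}^M(x^2-i^2)}{(2M+1)!}\,,\qquad
F_{s+1}(x)=F_s(x)\,\frac{x-M-1-s}{2M+2+s}\,.
\]
Let $|x|\leq 2c$. The product formula for $\sinh$ and the inequality
$(2M+1)!\geq 4^M(M!)^2$ give
\[
|F_s(x)|\leq|F_0(x)|\leq\frac{\sinh(2\pi c)}{\pi\,4^M}
<\frac16\Big(\frac{e^{2\pi}}{4^5}\Big)^c<\frac{(0.53)^c}{6}<\frac{1}{3c}\,.
\]
The integers $\sum_iF_s(\alpha_i)$ are therefore $0$. Since $F_s/F_0$ is a polynomial of
degree $s$, it follows that $\sum_iF_0(\alpha_i)G(\alpha_i)=0$ for every polynomial $G$
of degree $<p$. Given $i$, choose $G$ with $G(\alpha_i)=1$ and vanishing at all the
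$\alpha_l\neq\alpha_i$. One gets $F_0(\alpha_i)=0$, hence $\alpha_i\in\Z$.
\end{proof}

\begin{lemma}\label{L:ratio}
Let $a=(a_1\geq\cdots\geq a_u>0)$, $1\leq j\leq u$ and $L\geq 1$. Put $\nu:=(L^j)$ and
$\nu^+:=(L+1,L^{j-1})$. Then
\[
s_{\nu^+}(a)\leq\frac{L+u}{L+j}\,(a_1+\cdots+a_j)\,s_\nu(a)\,.
\]
\end{lemma}

\begin{proof}
For a $u\times u$ matrix $C$, let $s_\lambda(C)$ be the value of $s_\lambda$ at its
eigenvalues. This is the trace of $C$ on an irreducible representation, so Schur's lemma
gives
\[
\int s_\lambda(gCg^{-1}C')\,dg=s_\lambda(C)\,s_\lambda(C')/s_\lambda(1^u)\,,
\]
where $dg$ is the Haar probability measure on the unitary group $\mathrm{U}(u)$. Take
$C=\operatorname{diag}(a)$, and let $C'$ be the projection onto the first $j$
coordinates. Let $C_g$ be the upper left $j\times j$ block of $gCg^{-1}$. For
$\lambda=\nu$ and $\lambda=\nu^+$ one obtains
\[
\int(\det C_g)^L\,dg=s_\nu(a)\frac{s_\nu(1^j)}{s_\nu(1^u)}\,,\qquad
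\int(\det C_g)^L\tr C_g\,dg=s_{\nu^+}(a)\frac{s_{\nu^+}(1^j)}{s_{\nu^+}(1^u)}\,.
\]
The matrix $C_g$ is positive definite, and $\tr C_g\leq a_1+\cdots+a_j$ by Ky Fan's
inequality. By the hook-content formula, $s_\lambda(1^u)/s_\lambda(1^j)$ is the product
of the numbers $(u+t)/(j+t)$, where $t$ runs through the contents of the boxes of
$\lambda$. The box of $\nu^+$ which is not in $\nu$ has content $L$, and the lemma
follows.
\end{proof}

\end{document}
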